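# Multifractality of projected images at the Anderson transition, with and without single-state resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold-atom experiments record the density of a critical state integrated along a line of sight. Assuming box scaling and a fusion inequality of the kind standard at the Anderson transition, we derive the scaling of all positive moments of this image, for one eigenstate and for a superposition of many. The image of an eigenstate reproduces the three-dimensional spectrum $f(\alpha)$ exactly up to the point where $f=2$, and then freezes. Published exponents place its peak between 2 and 2.05, so the reported value 2.3 cannot be asymptotic. Single-state resolution turns out to be unnecessary: the second moment remains anomalous for up to about $L^{1.3}$ admixed states. If the excited cloud depends only locally on the disorder, the cumulants of the image yield the three-dimensional dimensions $D_n$ even beyond this threshold.

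## Introduction

At the mobility edge of a three-dimensional disordered lattice, eigenstates are multifractal [1]. In a sample of linear size $L$, the moments of the density $\rho_{\mathbf r}=|\psi_{\mathbf r}|^2$ scale as $\overline{\sum_{\mathbf r}\rho_{\mathbf r}^q}\sim L^{-\tau_q}$, where the bar denotes a disorder average. The exponents $\tau_q=D_q(q-1)$ determine the singularity spectrum through $\alpha_q=\tau_q'$ and $f(\alpha_q)=q\alpha_q-\tau_q$. In the orthogonal class, finite-size scaling gives [2]

$$\alpha_0=4.048\ (4.045,\,4.050),\qquad \alpha_1=1.958\ (1.953,\,1.963),\tag{1}$$

with confidence intervals in parentheses.

Werner, Demler, Aspect and Zaránd [3] proposed to observe this structure by transferring condensed atoms into a disorder-sensitive state [4] and imaging the column density $\hat\rho_{\mathbf x}=\sum_z\rho_{(\mathbf x,z)}$. They showed that projection lowers the density correlation exponent $y_1\approx1.8$ by one. They obtained the projected spectrum $\hat f(\alpha)$ numerically, with a maximum near $\alpha=2.3$. Their protocol isolates individual eigenstates, which requires an energy resolution below the level spacing of the imaged volume, and it prepares the same state hundreds of times. Energy-resolved transfer has since been used to observe the transition itself, with multifractality left as a future goal [5].

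Projections of multifractals have also been studied in mathematics. Hunt and Kaloshin showed that a typical projection of any measure onto a plane has dimensions $\min(D_q,2)$ for $1<q\le2$, and that this can fail for other $q$ [6]. Wider ranges of $q$ are known for Gibbs measures [7] and, in the work closest to ours, for planar Mandelbrot cascades [8]. There, Barral and Feng found the projected exponents, including a linear branch at small $q$. These proofs use the exact product structure of the measure, which an eigenstate lacks.

Here we work directly from scaling laws for correlation functions. For a single state we obtain the three-dimensional counterpart of the Barral–Feng formula, whose form is due to Refs. [7,8]. What is new is its derivation without independence or averaging over directions, its extension to finite energy resolution, and its consequences for the peak, the correlations and the cumulants of the image. The results are theorems conditional on the hypotheses stated below. We do not prove those hypotheses for the Anderson Hamiltonian.

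## Results

We consider a positive random density on a periodic lattice of $L^3$ sites, with translation invariant statistics and $\overline{\sum_{\mathbf r}\rho_{\mathbf r}}=1$. Distances are measured in the maximum norm. We write $A\lesssim B$ if, for every $\epsilon>0$, $A\le L^\epsilon B$ at large $L$, uniformly in positions and box sizes. The symbol $\simeq$ means that this holds in both directions. A quantity is *negligible* if it decays faster than every power of $L$.

For $1\le\ell<L$, let $\mu_\ell(\mathbf r)=\sum_{|\mathbf r'-\mathbf r|<\ell}\rho_{\mathbf r'}$, and set $\mu_L=1$. A *shell* $(\mathbf r;\ell,\ell')$ with $\ell\le\ell'$ carries the mass ratio

$$w(\mathbf r;\ell,\ell')=\mu_\ell(\mathbf r)/\mu_{\ell'}(\mathbf r).$$

Two shells are *compatible* if their open scale intervals $(\ell,\ell')$ are disjoint, or if the distance between their centers is at least twice the smaller of their outer radii.

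Suppose that a weak, uniform pulse of duration $T$ excites non-interacting atoms into an energy window $\Delta\epsilon\sim\hbar/T$ at the mobility edge. In the scaling theory, the states in this window share their multifractal fluctuations up to the length $\Lambda\sim({\rm BW}/\Delta\epsilon)^{1/3}\propto T^{1/3}$, where BW is the bandwidth [1,9]. On larger scales the cloud is homogeneous. We put $\Lambda=L^\theta$ with $0<\theta\le1$, so that the window contains about $L^{3(1-\theta)}$ states. The case $\theta=1$ is a single normalized eigenstate. The expected moments of $\mu_\ell$ are

$$m_p(\ell)=\begin{cases}(\Lambda/L)^{3p}(\ell/\Lambda)^{3+\tau_p},&\ell\le\Lambda,\\ (\ell/L)^{3p},&\ell\ge\Lambda.\end{cases}\tag{2}$$

We make two hypotheses, for powers below some $p_+>2$, which may be infinite.

**(S) Scaling.** Every shell obeys $\overline{w^p}\simeq m_p(\ell)/m_p(\ell')$ for $0\le p<p_+$, and for all $p\ge0$ if $\ell\ge\Lambda$. The function $\tau_p$ is differentiable and strictly concave, with $\tau_0=-3$, $\tau_1=0$ and, as in Eq. (1), $\alpha_1<2$.

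**(F) Fusion.** Any fixed number of pairwise compatible shells obeys $\overline{\prod_i w_i^{p_i}}\lesssim\prod_i\overline{w_i^{p_i}}$ for $0\le p_i<p_+$.

Hypothesis (F) is a one-sided form of the Abelian fusion rule [10–12]. A factor $w^p$ carries the index $p$ between its two radii and the index zero outside, and compatible shells never meet on a scale where both indices are nonzero. Some condition of this kind is necessary. A density that is constant along $z$ can satisfy (S), yet projection lowers its exponents by $q-1$. We assume neither conformal invariance nor a parabolic spectrum.

### The brightest box on a line of sight

Let $J$ be a segment of $h$ sites on a line of sight, with $h=L$ or $4\le h<L/2$. Define

$$S_J=\sum_{\mathbf r\in J}\rho_{\mathbf r},\qquad M_J=\max_{\mathbf r\in J,\ \ell}\frac{\mu_\ell(\mathbf r)}{\ell^2},$$

where $\ell$ runs over $h$ and the powers of two $1,2,4,\dots$ not exceeding $h/4$. Up to a constant, $M_J$ is the column density of the brightest box on the segment, once its mass is spread evenly over its cross section.

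**Result 1.** For every positive integer $n$,

$$\overline{(S_J/M_J)^n}\lesssim1.\tag{3}$$

In particular, $P(S_J>L^\epsilon M_J)$ is negligible for each $\epsilon>0$.

The proof uses (S) and (F) only for the power one, so no multifractal exponent enters. The inequality reduces moments of a line integral, of any order, to the statistics of a single box. It resembles the Muckenhoupt–Wheeden bound of a Riesz potential by a maximal function [13].

### Multifractal spectrum of the image

The energy window enters through the diluted exponents

$$\tilde\tau_q=\theta\tau_q+3(1-\theta)(q-1),\qquad\tilde\alpha_q=\tilde\tau_q',\qquad\tilde f_q=q\tilde\alpha_q-\tilde\tau_q.$$

They satisfy $m_q(1)=L^{-3-\tilde\tau_q}$. The function $\tilde f_q$ decreases from 3 at $q=0$ to $\tilde\alpha_1$ at $q=1$. If $\tilde\alpha_1<2$, let $q_*\in(0,1)$ solve $\tilde f_{q_*}=2$ and set $\alpha_*=\tilde\alpha_{q_*}$. Otherwise set $q_*=1$ and $\alpha_*=2$. In both cases $q_*\alpha_*=2+\tilde\tau_{q_*}$.

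**Result 2.** For $0<q<p_+$ one has $\overline{\sum_{\mathbf x}\hat\rho_{\mathbf x}^q}\simeq L^{-\hat\tau_q}$, with

$$\hat\tau_q=\begin{cases}q\alpha_*-2,&q\le q_*,\\ \tilde\tau_q,&q_*\le q\le1,\\ \min\{\tilde\tau_q,\,2(q-1)\},&q\ge1.\end{cases}\tag{4}$$

Moreover, whenever $\tilde\alpha_q<\alpha_*$,

$$P\big(\hat\rho_{\mathbf x}\ge L^{-\tilde\alpha_q}\big)\simeq L^{\tilde f_q-2}.\tag{5}$$

Equation (5) determines the spectrum on the bright side of the peak:

$$\hat f\big(\theta\alpha+3(1-\theta)\big)=\theta f(\alpha)+3(1-\theta).\tag{6}$$

The graph of $\hat f$ is thus part of the graph of $f$, contracted by the factor $\theta$ towards the point $(3,3)$. The linear branch in Eq. (4) is a freezing transition, as for directed polymers on trees [14]. A line generically meets only sets of dimension at least two, and the brightest such set dominates the sum.

### Images of a single eigenstate

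For $\theta=1$ we have $\hat\tau_q=\tau_q$ for all $q_*\le q<p_+$, and $\hat f(\alpha)=f(\alpha)$ for $\alpha<\alpha_*$, where $f(\alpha_*)=2$. The positive-moment exponents carry no information on $f$ beyond $\alpha_*$.

Correlations are inherited in the same way. We take as input the three-dimensional law used in Ref. [3],

$$\overline{\rho_{\mathbf r}^q\rho_{\mathbf r'}^q}\simeq L^{-3-\tau_{2q}}|\mathbf r-\mathbf r'|^{-y_q},\qquad y_q=3+2\tau_q-\tau_{2q}.\tag{7}$$

**Result 3.** If $\theta=1$, $1\le q<p_+/2$ and Eq. (7) holds, then for $\mathbf x\ne\mathbf x'$

$$\overline{\hat\rho_{\mathbf x}^q\hat\rho_{\mathbf x'}^q}\simeq L^{-2-\tau_{2q}}|\mathbf x-\mathbf x'|^{-(y_q-1)}.\tag{8}$$

The relation $\hat y_q=y_q-1$, derived in Ref. [3] for $q=1$, therefore holds throughout this range.

To locate the *typical* column density we need one further hypothesis.

**(C) Clustering.** There are constants $\beta,c,\gamma>0$ with two properties. First, $\overline{\mu_\ell^{-\beta}}\lesssim(L/\ell)^c$. Second, two events determined by density ratios within boxes of radius $\ell$, a distance $R$ apart, have covariance $O((\ell/R)^\gamma)$.

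**Result 4.** If $\theta=1$ and (C) holds, then for every $\epsilon>0$ the probability that $\hat\rho_{\mathbf x}$ lies outside $[L^{-\alpha_*-\epsilon},L^{-\alpha_*+\epsilon}]$ is bounded by a negative power of $L$.

Hence $\alpha_*$ is the unique maximum of $\hat f$. It can be bounded without any model for $f$. The spectrum is concave, passes through $(\alpha_1,\alpha_1)$ and $(\alpha_0,3)$, and satisfies $f(\alpha)<\alpha$ away from $\alpha_1$. Comparison with the chord gives

$$2<\alpha_*\le\alpha_1+\frac{(2-\alpha_1)(\alpha_0-\alpha_1)}{3-\alpha_1}.\tag{9}$$

The right-hand side is 2.042 for the central values in Eq. (1), and it stays below 2.05 throughout the confidence intervals. The parabolic approximation gives the sharper estimates $\alpha_*\approx2+(\sqrt{\alpha_0-3}-1)^2\approx2.001$ and $q_*\approx0.98$.

Under our hypotheses, the value 2.3 of Ref. [3] is therefore a finite-size effect. We do not derive its size, but a modest prefactor would suffice. A typical density $0.3\,L^{-2}$ has apparent exponents 2.31 and 2.25 at $L=50$ and $L=120$, the ends of the range studied there.

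### Finite energy resolution

By Eq. (4), the moment of order $q>1$ scales anomalously precisely when $\theta>1/(3-D_q)$. In terms of the energy window, the threshold is

$$\Delta\epsilon\sim{\rm BW}\,L^{-3/(3-D_q)}.\tag{10}$$

For $q=2$ we have $3-D_2=y_1\approx1.8$. The required resolution is then about ${\rm BW}\,L^{-1.7}$ instead of ${\rm BW}\,L^{-3}$, and about $L^{1.3}$ states may be admixed.

For broader windows the moments are dominated by a uniform background, which cumulants remove. Here we normalize by the *mean* number of excited atoms. We assume that the cloud is insensitive to disorder beyond the distance $\Lambda$ explored during the pulse.

**(L) Locality.** For every $\epsilon>0$, a joint cumulant of $\rho_{\mathbf r_1},\dots,\rho_{\mathbf r_n}$ is negligible if the diameter of the set of sites exceeds $\Lambda L^\epsilon$.

**Result 5.** If $0<\theta<1$ and (L) holds, then for integers $2\le n<p_+$ the cumulant $\kappa_n$ of $\hat\rho_{\mathbf x}$ is positive at large $L$, and

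$$\frac{\kappa_n}{(\overline{\hat\rho_{\mathbf x}})^n}\simeq\left(\frac{\Lambda^{3-D_n}}{L}\right)^{n-1}\propto\ \frac{T^{(n-1)(1-D_n/3)}}{L^{n-1}}.\tag{11}$$

The case $n=2$ is the line integral of Chalker's two-point law [9]. Equation (11) shows that $D_n$ follows from the dependence of the image on the pulse duration, however small $\theta$ is.

Shot noise can be removed exactly. For a coherent cloud with mean atom number $N$, the count $k$ in a pixel is Poissonian with mean $N\hat\rho_{\mathbf x}$. Averaging over counts and disorder gives

$$\ln\overline{(1+s)^k}=\ln\overline{e^{sN\hat\rho_{\mathbf x}}},$$

so the factorial cumulants of the counts equal $N^n\kappa_n$. An ensemble with one image per disorder realization therefore suffices.

## Discussion

The projected spectrum, previously obtained numerically for this transition, is fixed by the three-dimensional one through Eqs. (4)–(6). Bright pixels carry the full information on large wave function amplitudes. The position of the peak is a poor signature, since its asymptotic displacement from 2 is far smaller than the finite-size shift.

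Equation (11) suggests a simpler experiment than that of Ref. [3]. One would excite the whole cloud with pulses of varying length and measure factorial cumulants of the images. This needs no focused beams, no single-state selection and no repeated preparation of one wave function. It does need imaging that resolves lengths well below $\Lambda$.

Three limitations remain. The hypotheses express the scaling theory of the transition and have not been derived microscopically. Our estimates leave prefactors and logarithms undetermined, so they do not predict the number of images needed at a given size. Finally, we have not determined the negative moments of the image.

## Methods

### Proof of the maximal inequality

Expand $S_J^n$ as a sum over $\mathbf r_1,\dots,\mathbf r_n\in J$. Set $\ell_1=h$. For $i\ge2$, let $d_i=\min_{j<i}|\mathbf r_i-\mathbf r_j|$, and let $\ell_i$ be the largest power of two not exceeding $\max(1,d_i/4)$. With $w_i=w(\mathbf r_i;1,\ell_i)$,

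$$\rho_{\mathbf r_i}=\mu_{\ell_i}(\mathbf r_i)\,w_i\le M_J\,\ell_i^2\,w_i .$$

These shells are pairwise compatible. Indeed, for $j<i$, either $\ell_i=1$ and the scale interval of shell $i$ is empty, or $|\mathbf r_i-\mathbf r_j|\ge4\ell_i$. Since $\overline{w_i}\simeq\ell_i^{-3}$, hypothesis (F) gives

$$\overline{(S_J/M_J)^n}\lesssim\sum_{\mathbf r_1,\dots,\mathbf r_n\in J}\ \prod_i\ell_i^{-1}.$$

For $i\ge2$ we have $\ell_i^{-1}\le\sum_{j<i}\min(1,8/|\mathbf r_i-\mathbf r_j|)$. Summing successively over $\mathbf r_n,\dots,\mathbf r_2$ therefore gives a factor $O(n\ln L)$ each time. The last sum gives $h\cdot h^{-1}=1$. This proves Eq. (3), and Markov's inequality with large $n$ completes Result 1.

We record a consequence. Let $M_{J,\ell}$ be the maximum defining $M_J$ at fixed $\ell$. For $\ell<L$, every box involved lies in one of $O(h/\ell)$ boxes of radius $2\ell$ centered on a grid along $J$. Thus $\overline{M_{J,\ell}^p}\lesssim(h/\ell)\,m_p(\ell)\,\ell^{-2p}$, a bound which is trivial for $\ell=L$. For $p\ge1$, concavity gives $\tau_p\le\alpha_1(p-1)\le2(p-1)$. Equation (2) then yields

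$$\overline{M_{J,\ell}^p}\lesssim\begin{cases}h\,m_p(1),&\ell\le\Lambda,\quad1\le p<p_+,\\ L^{-2p},&\ell\ge\Lambda,\quad p\ge1.\end{cases}\tag{12}$$

By Hölder's inequality and Eq. (3), $\overline{S_J^q}\lesssim\big(\overline{M_J^{q(1+\delta)}}\big)^{1/(1+\delta)}$ for each $\delta>0$. There are $O(\ln L)$ scales, and $\tau_p$ is continuous. Letting $\delta\to0$, we obtain for $1\le q<p_+$

$$\overline{\hat\rho_{\mathbf x}^q}\lesssim L^{-2-\tilde\tau_q}+L^{-2q}.\tag{13}$$

If $\theta<1$, the same argument for a segment of length $h=\lfloor\Lambda\rfloor$ gives

$$\overline{S_J^q}\lesssim\Lambda\,m_q(1).\tag{14}$$

### Bright sites on a line

Write $a_+=\max(a,0)$.

**Lemma.** For $0<p<p_+$ and $\epsilon>0$,

$$P\big(\hat\rho_{\mathbf x}\ge L^{(\tilde f_p-2)_+-\tilde\alpha_p-\epsilon}\big)\gtrsim L^{-(2-\tilde f_p)_+}.\tag{15}$$

If $\tilde f_p\le2$, this also holds with $\max_z\rho_{(\mathbf x,z)}$ in place of $\hat\rho_{\mathbf x}$.

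*Proof.* We use a truncated second moment argument. Fix $\delta>0$. Choose scales $1=\ell_0<\dots<\ell_K=L$ that include $\Lambda$, with $\ell_j/\ell_{j-1}=L^{\delta_j}$ and $\delta_j\le\delta$ independent of $L$. Put $u_j=w(\mathbf r;\ell_{j-1},\ell_j)$, so that $\rho_{\mathbf r}=\prod_ju_j$.

By (S), $\overline{u_j^p}\simeq L^{-\chi_j(p)}$, where $\chi_j(p)=\delta_j(3+\tau_p)$ below $\Lambda$ and $\chi_j(p)=3p\delta_j$ above it. Define $\sigma_j=\chi_j(p)-p\chi_j'(p)$. Then

$$\sum_j\chi_j'(p)=\tilde\alpha_p,\qquad\sum_j\sigma_j=3-\tilde f_p.$$

Fix $\eta>0$, and call a site *good* if $|\log_Lu_j+\chi_j'(p)|\le\eta$ for every $j$. A good site has $|\log_L\rho_{\mathbf r}+\tilde\alpha_p|\le K\eta$.

*First moment.* Let $Q$ be the disorder distribution reweighted by $\rho_{\mathbf r}^p/\overline{\rho_{\mathbf r}^p}$. The shells defining the $u_j$ are compatible, so for small $s>0$

$$\langle u_j^{\pm s}\rangle_Q\lesssim L^{\chi_j(p)-\chi_j(p\pm s)}.$$

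By Markov's inequality, the $j$th condition fails with $Q$-probability $\lesssim L^{-s\eta+o(s)}$. This tends to zero when $s$ is fixed small enough. Hence $Q(\text{good})\ge1/2$ at large $L$. Undoing the reweighting gives $P(\text{good})\gtrsim L^{\tilde f_p-3-pK\eta}$. The number $Z$ of good sites on the line therefore satisfies

$$\overline Z\gtrsim L^{\tilde f_p-2-pK\eta}.$$

*Second moment.* For two sites at distance $d$, let $k$ be the largest index with $2\ell_k\le d$, or zero if there is none. All $K$ shells of the first site and the first $k$ shells of the second are pairwise compatible. On each of them, goodness implies $\big(u_jL^{\chi_j'(p)+\eta}\big)^p\ge1$. Hypothesis (F) then gives

$$P(\text{both good})\lesssim L^{\tilde f_p-3-\sum_{j\le k}\sigma_j+2pK\eta}.$$

For a given first site, $O(L^\delta\ell_k)$ second sites have index $k$. Therefore

$$\overline{Z^2}\lesssim L^{\tilde f_p-2+\delta+2pK\eta}\ \max_kL^{\sum_{j\le k}(\delta_j-\sigma_j)}.$$

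As a function of $\log_L\ell_k$, the last exponent has slope $f(\alpha_p)-2\le1$ below $\Lambda$ and slope 1 above it. It is thus convex, and it is bounded by the larger of its end values, $0$ and $\tilde f_p-2$. The Paley–Zygmund inequality now yields

$$P(Z\ge\overline Z/2)\ge\frac{\overline Z^{\,2}}{4\overline{Z^2}}\gtrsim L^{-(2-\tilde f_p)_+-\delta-4pK\eta}.$$

On this event there are at least $\max(1,\overline Z/2)$ good sites. Taking first $\delta$ and then $\eta$ arbitrarily small proves both claims. ∎

### Moments and tail of the image

For $q\ge1$, Eq. (13) is the required upper bound. The lower bound follows from $\hat\rho_{\mathbf x}^q\ge\sum_z\rho_{(\mathbf x,z)}^q$ and from Jensen's inequality, $\overline{\hat\rho_{\mathbf x}^q}\ge L^{-2q}$.

For $q<1$, put $p=\max(q,q_*)\le1$. Subadditivity and Jensen's inequality give

$$\overline{\hat\rho_{\mathbf x}^q}\le\Big(\sum_z\overline{\rho_{(\mathbf x,z)}^p}\Big)^{q/p}\simeq L^{-q(2+\tilde\tau_p)/p}.$$

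The Lemma, with the same $p$, supplies the matching lower bound:

- If $q>q_*$, then $p=q$ and $\tilde f_q<2$. Equation (15) gives $\overline{\hat\rho_{\mathbf x}^q}\gtrsim L^{\tilde f_q-2-q\tilde\alpha_q}=L^{-2-\tilde\tau_q}$.
- If $q\le q_*$, then $\tilde f_p\ge2$ and $\tilde f_p-2-\tilde\alpha_p=-\alpha_*$. Equation (15) gives $\overline{\hat\rho_{\mathbf x}^q}\gtrsim L^{-q\alpha_*}$.

This proves Eq. (4).

Now let $\tilde\alpha_q<\alpha_*$. Then $q>q_*$ and $\tilde f_q<2$; when $q_*=1$, the latter follows from $\tilde f_q\le\tilde\alpha_q$. The lower bound in Eq. (5) follows from the Lemma with $p>q$ and $\epsilon<\tilde\alpha_q-\tilde\alpha_p$, on letting $p\to q$. For $q\le1$, the upper bound is Markov's inequality applied to Eq. (4).

For $q>1$ we have $\tilde\alpha_q<2$, and we choose $\epsilon<2-\tilde\alpha_q$. By Result 1 it suffices to bound $P(M_{J,\ell}\ge L^{-\tilde\alpha_q-\epsilon})$ at each scale, with $J$ the whole line. For $\ell\ge\Lambda$ this probability is negligible, by Eq. (12) with arbitrarily large $p$. For $\ell\le\Lambda$, Eq. (12) with $p=q$ bounds it by $L^{\tilde f_q-2+q\epsilon+o(1)}$. Letting $\epsilon\to0$ proves Eq. (5).

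### Correlations of the image

Let $\theta=1$ and $x=|\mathbf x-\mathbf x'|$. For the lower bound, use $\hat\rho_{\mathbf x}^q\ge\sum_z\rho_{(\mathbf x,z)}^q$ on both lines. Keeping the terms with $|z-z'|\le x$, of which there are of order $Lx$, and applying Eq. (7) gives the right-hand side of Eq. (8).

For the upper bound, Hölder's inequality and Eq. (3) reduce the problem, as before, to bounding $\overline{M_J^qM_{J'}^q}$, where $J$ and $J'$ are the two lines. The covering used for Eq. (12) bounds $M_J^q$ by a constant times $\sum_{\ell,\mathbf r}\ell^{-2q}\mu_\ell(\mathbf r)^q$. Here $\ell$ takes $O(\ln L)$ values, and $\mathbf r$ runs over a grid on $J$ with spacing of order $\ell$.

Take one box from each line. Put $D=\max(\ell,\ell',|\mathbf r-\mathbf r'|/2)\ge x/2$ and $D'=\min(3D,L)$. Then

$$\mu_\ell(\mathbf r)\,\mu_{\ell'}(\mathbf r')\le w(\mathbf r;\ell,D)\,w(\mathbf r';\ell',D)\,w(\mathbf r;D',L)^2 .$$

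The three shells are compatible, because $|\mathbf r-\mathbf r'|=2D$ unless one of the first two has an empty scale interval. There are $O(LD/\ell\ell')$ pairs of grid points with $D$ in a given dyadic range. By (S) and (F), their total contribution is

$$\lesssim\frac{LD}{(\ell\ell')^{1+2q}}\Big(\frac{\ell\ell'}{D^2}\Big)^{3+\tau_q}\Big(\frac DL\Big)^{3+\tau_{2q}}=L^{-2-\tau_{2q}}\,D^{1-y_q}\,(\ell\ell')^{\tau_q-2(q-1)}.$$

The last factor is at most one. Also $y_q\ge y_1=3-\tau_2>1$, since $dy_q/dq=2(\alpha_q-\alpha_{2q})\ge0$. The sum over scales is therefore $\lesssim L^{-2-\tau_{2q}}x^{1-y_q}$, which proves Result 3.

### Typical column density

Let $\theta=1$. Markov's inequality at $q=q_*$ gives $P(\hat\rho_{\mathbf x}>L^{-\alpha_*+\epsilon})\lesssim L^{-q_*\epsilon}$.

For the other side, fix a small $\delta>0$ and let $h=\lfloor L^{1-\delta}\rfloor$. Place $n=\lfloor L^{\delta/2}\rfloor$ segments of length $h$ evenly along the line. Let $E_i$ be the event that segment $i$ contains a site with $w(\mathbf r;1,h)\ge L^{-\alpha_*}$.

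The proof of the Lemma involves only shells. It therefore applies to $w(\mathbf r;1,h)$ on such a segment, with $h$ in place of $L$. At $p=q_*$ it gives $P(E_i)\gtrsim1$, because $h^{-\alpha_*-\epsilon'}\ge L^{-\alpha_*}$ for small $\epsilon'>0$.

Each $E_i$ depends only on density ratios within distance $2h$ of the center of its segment. By (C), distinct events have covariance $O(L^{-\gamma\delta/2})$. Chebyshev's inequality then shows that the probability that none occurs is $\lesssim L^{-\delta/2}+L^{-\gamma\delta/2}$.

Every box of radius $h$ centered on the line contains one of $O(L^\delta)$ fixed boxes of radius $h/2$. Put $a=(c+2)/\beta$. By the negative moment bound in (C), the probability that any of these has mass below $L^{-a\delta}$ is $\lesssim L^{\delta-\beta a\delta+c\delta}=L^{-\delta}$.

Outside these two exceptional events, some site on the line has $\rho_{\mathbf r}=\mu_h(\mathbf r)\,w(\mathbf r;1,h)\ge L^{-\alpha_*-a\delta}$. Choosing $a\delta\le\epsilon$ proves Result 4.

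### Cumulants

Define $\phi_k=3(k-1)-\tau_k$, so that $m_k(1)=L^{-3k}\Lambda^{\phi_k}$. This function is convex, with $\phi_1=0$ and $\phi_2=y_1>1$. Its increments increase, so for $j,k\ge1$

$$\phi_{j+k}-\phi_j\ge\phi_{1+k}\ge\phi_k+\phi_2.\tag{16}$$

By multilinearity, $\kappa_n$ is a sum of joint cumulants over $n$-tuples of sites on the line. By (L), we may keep only tuples of diameter at most $R=\Lambda L^\epsilon$, where $\epsilon<1-\theta$. Expanding each joint cumulant in moments gives, up to a negligible error,

$$\kappa_n=\sum_\pi(-1)^{b-1}(b-1)!\,\Sigma_\pi,\qquad\Sigma_\pi=\sum_{{\rm diam}\le R}\ \prod_{B\in\pi}\overline{\prod_{i\in B}\rho_{\mathbf r_i}}.$$

Here $\pi$ runs over the partitions of $\{1,\dots,n\}$, and $b$ is the number of blocks of $\pi$.

Each retained tuple lies in one of $O(L/R)$ segments of length $3R$. Each such segment is covered by $O(L^\epsilon)$ segments of length $\lfloor\Lambda\rfloor$. All terms in $\Sigma_\pi$ are positive, so Eqs. (14) and (16) give

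$$\Sigma_\pi\lesssim L^{n\epsilon}\,\frac L\Lambda\prod_{B\in\pi}\Lambda\,m_{|B|}(1)\le L^{n\epsilon}\,L^{1-3n}\,\Lambda^{\phi_n-(b-1)(y_1-1)}.$$

For the partition with one block, the tuples of coinciding sites alone give

$$\Sigma_\pi\ge L\,\overline{\rho_{\mathbf r}^n}\simeq L^{1-3n}\Lambda^{\phi_n}.$$

If $n\epsilon<\theta(y_1-1)$, every other partition is smaller than this by a power of $L$. Thus $\kappa_n>0$ at large $L$. Letting $\epsilon\to0$ gives $\kappa_n\simeq L^{1-3n}\Lambda^{\phi_n}$. Since $\overline{\hat\rho_{\mathbf x}}=L^{-2}$ and $\phi_n=(n-1)(3-D_n)$, this is Eq. (11).
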